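# Graphs of Degree Four and Large Girth are Movable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is movable if it can be placed in the plane with pairwise distinct vertices so that it flexes while its edge lengths stay fixed. For a generically rigid graph this requires special lengths, and the known constructions also require a special structure of the graph. We prove that every connected graph on at least four vertices with maximum degree at most four and sufficiently large girth is movable. This remains true in the presence of short cycles and additional edges that are far apart. In particular, a random 4-regular graph is asymptotically almost surely movable, although it is generically globally rigid. The proof combines a motion of arbitrarily many translating bodies with a probabilistic construction of vertex colorings.

## 1 Introduction

A basic question in Rigidity Theory is whether a graph with prescribed edge lengths can move in the plane. For generic lengths, Pollaczek-Geiringer [16] and Laman [13] showed that the answer depends only on counting edges in subgraphs. Special lengths can make a generically rigid graph move nevertheless. Following Grasegger, Legerský and Schicho [10], we call a graph *movable* if some choice of lengths admits infinitely many non-congruent injective realizations.

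If non-adjacent vertices may coincide, then flexibility is characterized by the existence of a NAC-coloring [9]. Deciding this is NP-complete [8], but the minimally rigid graphs with a NAC-coloring have been determined [3]. Less is known about injective realizations. Dixon [5] showed that bipartite graphs are movable. The paper [10] gives a necessary condition, classifies the movable graphs with at most eight vertices, and constructs motions from embeddings into a Cartesian product of two complete graphs, or into $\mathbb R^3$ with four edge directions. The necessary condition holds for every triangle-free graph on at least three vertices, so it gives no information about graphs of large girth.

This paper asks whether movability is exceptional among sparse, generically rigid graphs. Degree four is the first case of interest, since a 4-regular graph on $n$ vertices has $2n$ edges and generic rigidity needs $2n-3$. Jackson, Servatius and Servatius [12] proved that a random 4-regular graph is asymptotically almost surely generically globally rigid. Clinch, Haslegrave, Huynh and Nixon [4, Proposition 2.1] observed that it has exponentially many NAC-colorings, but these need not give injective realizations.

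We show that in degree four, movability is the rule.

> There is a constant $g$ such that every connected graph with at least four vertices, maximum degree at most four and girth at least $g$ is movable.

The full statement, Theorem 4.2, also allows short cycles and additional edges, provided that they are far from each other. It follows that almost all 4-regular graphs are movable. Moreover, every 4-regular graph of large girth stays movable after a linear number of suitable edges has been added.

The motions come from vertex colorings. Each color class is a rigid body that translates along a circle, and any two of these bodies can be connected by a family of parallel bars. The underlying mechanism is the antiparallelogram, as used in the discrete bicycle transformation [17] and in the linkages of [7]. We use it for arbitrarily many bodies at once. The offsets of the bars are then rationally independent, which makes injectivity a combinatorial condition on the coloring. Most of the work is to find such a coloring. There we cut the cycles of a 2-factor by an independent transversal, an idea from Alon's work on linear arboricity [1].

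The paper is organized as follows. Section 2 introduces the colorings and recalls the tools that we use. In Section 3 we prove that the colorings exist. In Section 4 we turn them into motions and deduce the results above.

## 2 Preliminaries

In this section we recall the definition of movability, define our colorings and list some classical results. Graphs are finite and simple, except for one auxiliary multigraph. A set of edges is identified with the spanning subgraph that it forms.

**Definition 2.1.** Let $\lambda\colon E_G\to\mathbb R_+$ be a labeling of the edges of a graph $G$. A map $\rho\colon V_G\to\mathbb R^2$ is a *realization compatible with* $\lambda$ if $\|\rho(u)-\rho(v)\|=\lambda(uv)$ for every edge $uv$. The labeling is *proper flexible* if it has infinitely many injective compatible realizations up to direct isometries. The graph is *movable* if it has a proper flexible labeling.

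A graph on $n$ vertices with fewer than $2n-3$ edges is movable, because its generic realizations are flexible [13, 16].

**Definition 2.2.** Let $c$ be an arbitrary coloring of the vertices of $G$.

1. An edge is *inner* if its endpoints have the same color. Otherwise it is a *link*.
2. A path consisting of at least one link, and only of links, is *balanced* if for any two colors $\alpha,\beta$ it steps from $\alpha$ to $\beta$ as often as from $\beta$ to $\alpha$.

We call $c$ an *NBP-coloring* ("No Balanced Path") if the links form a forest and no path is balanced.

A balanced path enters each color as often as it leaves it, so its endpoints have the same color. The restriction of an NBP-coloring to a subgraph is again an NBP-coloring.

**Example 2.3.** Let $n>k\ge3$. Take the path $(1,\dots,n)$ and add all edges $uv$ with $u\equiv v\pmod k$. Coloring by residues gives an NBP-coloring, since a path of links runs through the residues in one cyclic direction. Thus a tree of links may visit the same color many times.

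We use the following results.

- **Petersen's theorem** [15]. The edges of a graph of maximum degree at most four can be partitioned into two subgraphs of maximum degree at most two.
- **Erdős and Sachs** [6]. There are 4-regular graphs of arbitrarily large girth.
- **Haxell's theorem** [11]. Suppose that the vertices of a graph of maximum degree at most $\Delta$ are partitioned into non-empty parts of size at least $2\Delta$. Then some independent set contains one vertex of each part.
- **The Local Lemma** [2]. Consider finitely many events determined by independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $d$ others. If $ep(d+1)\le1$, then with positive probability none of them occurs.
- **Chernoff's bounds** [2]. A sum of independent indicators with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. If its mean is at least $\mu$, it is below $\mu/2$ with probability at most $e^{-\mu/8}$.

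## 3 Combinatorial tools

The goal of this section is to construct NBP-colorings. We split the graph into two 2-factors $A$ and $B$, cut $A$ into long segments, and give each segment one color. To break the cycles of links, we need many inner edges in $B$. A random experiment produces most of them, and the rest come from segments held in reserve.

Fix $\varepsilon=10^{-6}$ and $j=10^6$. Let $L$ be a sufficiently large multiple of $10$, and put

$$\ell=100L,\qquad m=\lceil \ell^{1/(2j)}\rceil,\qquad k=\lceil\ell^{1+1/j}\rceil,\qquad g_0=5\ell^2 .$$

Asymptotic notation refers to $L\to\infty$, and all estimates are independent of the graph.

**Definition 3.1.** A *splitting* of $G$ is a partition $E_G=A\cup B\cup X$ such that $A$ and $B$ have maximum degree at most two, $X$ is a matching, and:

- **(S1)** every cycle of length less than $g_0$ lies in $A$, and any two such cycles have distance at least $g_0$;
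- **(S2)** any two vertices covered by $X$ have distance at least $g_0$ in $G-X$.

**Theorem 3.2.** *A graph with a splitting has an NBP-coloring in which no two adjacent edges of $B$ are both inner.*

The proof needs several lemmas. The first one allows us to assume that $A$ and $B$ are 2-factors.

**Lemma 3.3.** *Every splitting extends to a splitting of a supergraph in which $A$ and $B$ are 2-factors.*

*Proof.* Let $K$ be a 4-regular graph of girth greater than $g_0$, partitioned into two 2-factors. List each vertex $v$ of $G$ exactly $2-\deg_A(v)$ times. The list has even length, so we can group its entries into pairs.

For each pair $u,v$, take a new copy of $K$ and add its two 2-factors to $A$ and $B$. Delete an edge $ab\in A$ of this copy and add $ua$ and $bv$ to $A$. Then do the same for $B$. Every cycle inside a copy and every path through a copy has at least $g_0$ edges, so (S1) and (S2) are preserved. ∎

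Until the proof of Theorem 3.2 is complete, we assume that $A$ and $B$ are 2-factors.

**Lemma 3.4.** *There is a set $C\subset A$ with the following properties, where the components of $A\setminus C$ are called segments.*

1. *Every segment has fewer than $4\ell$ vertices. A segment with fewer than $\ell$ vertices is a cycle of $A$.*
2. *The set $Y=C\cup X$ is a matching, and each of its edges joins two different segments.*
3. *Any two vertices covered by $Y$ have distance more than $4L$ in $B$.*

*Proof.* Divide each cycle of $A$ with at least $4\ell$ edges into at least two consecutive paths with between $2\ell$ and $3\ell$ edges. Call the first $\ell$ edges of each such path a *stretch*. We choose one edge of each stretch for $C$. Any such choice satisfies (1), and each chosen edge joins different segments. The edges of $X$ join different segments by (S2).

By (S1), two vertices of a stretch have distance more than $8L$ in $B$. Together with (S2), this shows that at most one vertex of a stretch is within $B$-distance $4L$ of a vertex covered by $X$. Discard the at most two edges of the stretch at that vertex.

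Say that two remaining edges conflict if an endpoint of one is within $B$-distance $4L$ of an endpoint of the other. Each edge has at most $4(8L+1)\le36L$ conflicts, and each stretch retains at least $\ell-2\ge72L$ edges. Haxell's theorem gives a choice without conflicts. It satisfies (2) and (3). ∎

A segment is *small* if it has fewer than $\ell$ vertices. Put $D=B\cup Y$. Let $\Gamma$ be the multigraph whose vertices are the segments and whose edges are those of $D$. A path in $D$ is *short* if it has at most $8L$ edges, of which at most one is in $Y$. The next lemma contains everything that we need about cycles in $\Gamma$.

**Lemma 3.5.**

1. *No closed walk in $\Gamma$ of length at most $\ell$ uses an edge of $B$ exactly once.*
2. *The vertices of a short path lie in distinct segments. Every path in $D$ with at most $4L$ edges is short.*
3. *For $r\le2L$, at most $4r+2$ vertices can be reached from a given vertex by a path in $D$ with at most $r$ edges.*

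*Proof.* (1) An edge used exactly once lies on a cycle of $\Gamma$ of length at most $\ell$, possibly a loop or a double edge. Connecting consecutive edges inside the segments gives a cycle of $G$ of length at most $4\ell^2<g_0$. This cycle contains an edge of $B$, contrary to (S1).

(2) A subpath between two vertices of the same segment gives a closed walk without repeated edges. By (1) it has no edge of $B$, so it is a single edge of $Y$. This contradicts Lemma 3.4(2). The second assertion follows from Lemma 3.4(3).

(3) At most $2r+1$ vertices are within $B$-distance $r$ of the given vertex, and at most one of them is covered by $Y$. The path uses at most one edge of $Y$, after which it can reach at most $2r+1$ further vertices. ∎

Orient the cycles of $B$ and write $x^+$ for the successor of $x$. For a segment $s$, let $N(s)$ be the set of segments containing a vertex $x^+$ with $x\in s$. By Lemma 3.5(1), it consists of exactly $|s|$ segments, all different from $s$.

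Divide the cycles of $B$ into edge-disjoint directed paths with between $L$ and $2L$ edges, called *windows*. Every path in $B$ with at least $4L$ edges contains a window.

Two segments are *partners* if they are joined by a path in $D$ with at least $2$ and at most $m$ edges. By Lemma 3.5, a segment is not its own partner, and it has at most $20\ell m$ partners.

**Lemma 3.6.** *Let $xx^+$ be an edge of $B$ with $x\in s$ and $x^+\in s'$. If $t$ is a partner of $s$ or of $s'$, then $t\notin\{s,s'\}$, and $\{t\}\cup N(t)$ is disjoint from $N(s)$.*

*Proof.* Let $P$ be a path in $D$ with between $2$ and $m$ edges from $r\in\{s,s'\}$ to $t$. By Lemma 3.5(2), it is also a path in $\Gamma$, so $t\ne r$.

If the assertion fails, then $\Gamma$ contains a walk $Q$ from $r$ to $t$ of one of the forms

$$s\to t,\qquad s\to u\leftarrow t,\qquad s'\leftarrow t,\qquad s'\leftarrow s\to t,\qquad s'\leftarrow s\to u\leftarrow t,$$

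where the arrows denote distinct edges of $B$. By Lemma 3.5(1), every edge of $Q$ lies on $P$. Since $P$ is a path in $\Gamma$ with the same endpoints, $Q=P$. So $P$ is a path in $B$ with at least two edges. All edges of such a path have the same direction, whereas the directions on $Q$ alternate. ∎

We now describe the random experiment. Each segment $s$ receives three uniformly random objects, and all these choices are independent:

- a *role*, which is *source*, *chooser* or *reserve*;
- a *tag* in $\{1,\dots,k\}$;
- a linear order on the $j$-element subsets of $N(s)$.

The *match* of $s$ is the first of these subsets whose members all have the same tag, if there is one. The *tentative color* of a chooser with a match is the common tag of that match. The tentative color of a source, or of a chooser without a match, is its own tag. A reserve segment has no tentative color. Given the role, a tentative color is uniformly distributed, because the rule commutes with permutations of the tags.

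A segment is *kept* if it has a tentative color and none of its partners has the same one. An edge $xx^+$ with $x\in s$ and $x^+\in s'$ is *selected* if $s$ is a chooser, $s'$ is a source, and $s'$ belongs to the match of $s$. In that case $s$ and $s'$ have the same tentative color. A selected edge is *good* if both $s$ and $s'$ are kept.

**Lemma 3.7.** *Let $xx^+$ be an edge such that the segment of $x$ is not small. It is selected with probability between $j/(72\ell)$ and $j/(9\ell)$. Given that it is selected, it is good with probability $1-o(1)$.*

*Proof.* Let $Z$ count the values that occur exactly $j$ times among $\ell$ independent tags. Since $\ell/k\to0$, we have

$$\mathbb E Z\sim\frac{\ell^j}{j!\,k^{j-1}}\sim\frac{\ell^{1/j}}{j!}\to\infty,\qquad \mathbb E[Z(Z-1)]\sim(\mathbb EZ)^2 .$$

By Chebyshev's inequality, the segment $s$ of $x$ has a match with probability $\pi\ge1/2$. By symmetry, the edge is selected with probability $\pi j/(9|s|)$. The first claim follows from $\ell\le|s|<4\ell$.

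Let $s'$ be the segment of $x^+$. The roles of $s$ and $s'$, the order of $s$ and the tags on $N(s)$ determine whether the edge is selected, and if so with which tentative color. The tentative color of a partner $t$ of $s$ or $s'$ is determined by the role and order of $t$ and the tags on $\{t\}\cup N(t)$. By Lemma 3.6, these two sets of variables are disjoint. Hence a selected edge fails to be good with conditional probability at most $40\ell m/k=o(1)$. ∎

A window is *covered* if it contains a good edge. The next lemma says that we can make uncovered windows rare everywhere and still have enough reserve segments.

**Lemma 3.8.** *There is an outcome of the experiment such that:*

- **(a)** *every path in $D$ with $m$ edges meets a reserve segment;*
- **(b)** *every window has at least $L/36$ edges with both endpoints in reserve segments;*
- **(c)** *every segment meets at most $16\varepsilon\ell$ uncovered windows.*

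*Proof.* By Lemma 3.5(2), a given path violates (a) with probability $(2/3)^{m+1}$. A window contains a matching with $L/2$ edges whose endpoints lie in distinct segments. So it violates (b) with probability at most $e^{-L/144}$.

For (c), fix a segment $s$. It meets fewer than $8\ell$ windows, each in exactly one vertex. Let $W$ be one of them and let $x$ be the common vertex. One of the two subpaths of $W$ starting at $x$ has at least $L/2$ edges. By (S1), at most one vertex of $W$ lies in a small segment. We can therefore fix a matching $M_W$ of $L/5$ edges of this subpath such that no tail lies in a small segment, and all endpoints have distance at least $2m+3$ from $x$ along $W$. Let $U_W$ be the event that no edge of $M_W$ is good.

*The edges of $M_W$ are selected independently.* Their endpoints lie in distinct segments. So it suffices to show that $N(s_1)$ and $N(s_2)$ are disjoint whenever $s_1$ and $s_2$ are the segments of two tails, with $s_1$ first along $W$. A common member would give a closed walk consisting of the part of $W$ from $s_1$ to $s_2$, an edge leaving $s_2$, and an edge leaving $s_1$. This part of $W$ has at least two edges, and its last edge leaves neither $s_1$ nor $s_2$. That edge is used exactly once, contrary to Lemma 3.5(1).

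If $U_W$ occurs, then either no edge of $M_W$ is selected, or some selected edge is not good. Lemma 3.7 now gives

$$\mathbb P(U_W)\le\Bigl(1-\frac{j}{72\ell}\Bigr)^{L/5}+\frac L5\cdot\frac{j}{9\ell}\cdot o(1)\le e^{-j/36000}+o(1)\le\varepsilon .$$

*The events $U_W$ for the windows meeting $s$ are independent.* The event $U_W$ depends only on segments within distance $m+1$ in $\Gamma$ of an endpoint of an edge of $M_W$. Suppose that some segment has this property for two windows $W$ and $W'$. We obtain a closed walk that starts at $s$, follows $W$ for at least $2m+3$ edges, makes at most $2m+2$ further steps, and returns along $W'$. Its length is at most $\ell$. Since $W$ and $W'$ are edge-disjoint, it uses some edge of $W$ exactly once, again contrary to Lemma 3.5(1).

Hence more than $16\varepsilon\ell$ of the events $U_W$ occur with probability at most $e^{-8\varepsilon\ell/3}$. We take this as the bad event for $s$. Avoiding it implies (c) for $s$, since $U_W$ occurs whenever $W$ is uncovered.

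All three kinds of bad events have probability at most $e^{-\Omega(m)}$. It remains to bound their dependencies. Call two segments *near* if they are joined by a path in $D$ with at most $2L$ edges. By Lemma 3.5(3), a segment is near at most $4\ell^2$ segments.

Assign each bad event to a segment met by its path or window, or to $s$ in case (c). Each segment is assigned $\ell^{O(1)}$ events. An event depends only on segments that can be reached from its assigned segment in at most three steps between near segments. In case (c), these steps go along a window, to a partner $t$, and to a member of $N(t)$. So each event shares variables with $\ell^{O(1)}$ others. Since $m\ge\ell^{1/(2j)}$, the Local Lemma applies for large $L$. ∎

*Proof of Theorem 3.2.* Fix an outcome as in Lemma 3.8. For each uncovered window, consider its edges with both endpoints in reserve segments. There are at least $L/36$ of them. Say that two such edges conflict if they meet a common segment. A window has at most two edges meeting a given segment, so by (c) each edge has at most $64\varepsilon\ell<L/72$ conflicts. By Haxell's theorem, we can choose one edge in every uncovered window so that no two chosen edges meet a common segment.

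We color the segments as follows.

- A kept segment receives its tentative color.
- The two segments joined by a chosen edge receive a common new color, used nowhere else.
- Every remaining segment receives a new color of its own.

Call the new colors *private*. Each vertex receives the color of its segment. Then all links lie in $D$, and every window contains an inner edge.

*The links form a forest.* The links in $B$ form paths with fewer than $4L$ edges. Each of these paths, including the trivial ones, contains at most one vertex covered by $Y$. So every component of the graph of links is one such path, or two of them joined by an edge of $Y$. In particular, the components are trees and every path of links is short.

*A private color occurs at most once on a path of links.* Otherwise, by Lemma 3.5(2), the path meets both segments joined by a chosen edge $f$. As $f$ is inner, it does not lie on the path. A subpath together with $f$ then contradicts Lemma 3.5(1).

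*No path is balanced.* Suppose that $P$ is balanced. Its endpoints have the same color, so this color is not private and $P$ has at least two edges.

Suppose that an interior vertex $y$ has a private color. The two edges at $y$ are the only steps of $P$ into and out of this color. Since $P$ is balanced, the two neighbors of $y$ on $P$ have the same color, which therefore is not private. Their segments are kept partners with the same tentative color, which is impossible.

Thus $P$ has no private color and meets no reserve segment. By (a), it has fewer than $m$ edges. So its endpoints lie in kept partners with the same tentative color, which is again impossible.

Finally, suppose that two adjacent edges $xy$ and $yz$ of $B$ are inner. The vertices $x,y,z$ lie in three different segments, so their common color is not private. Then the segments of $x$ and $z$ give the same contradiction. ∎

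From now on $L$ is fixed, and we put $g=5g_0$. We close the section by showing that the graphs we are interested in have splittings.

**Definition 3.9.** A graph $G$ has *isolated defects* if there is a set $X_0\subset E_G$ with the following properties. The graph $G-X_0$ has maximum degree at most four. The edges of $X_0$ and the cycles of $G$ of length less than $g$, together called *defects*, have pairwise distance at least $g$.

**Lemma 3.10.** *A graph with isolated defects has a splitting.*

*Proof.* Start with $X=X_0$, and partition the other edges into $A$ and $B$ by Petersen's theorem. We modify this partition near each cycle $Z$ of length less than $g_0$. We use repeatedly that a connected subgraph with fewer than $g$ edges which contains $Z$ has no other cycle. In particular, $Z$ has no chord.

Move all edges of $Z$ to $A$. For every other edge of $A$ incident with $Z$, follow a walk that starts at $Z$ with this edge and alternates between $A$ and $B$. Stop when the walk has $g_0+1$ edges or cannot be continued. These walks are paths leading away from $Z$, and they are disjoint except possibly for their first vertices. Walks belonging to different cycles are disjoint.

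Exchange $A$ and $B$ along each walk. If the walk has $g_0+1$ edges, then move its last edge to $X$. Every vertex of $Z$ now has two edges in $A$ and at most two in $B$. At the other vertices of the walks, both degrees remain at most two. Thus (S1) holds, and $X$ is a matching.

Each vertex covered by $X$ is within distance $g_0+1$ of the defect from which it arose. So vertices arising from different defects have distance at least $g_0$. Suppose that two vertices arising from the same defect are joined by a path $Q$ in $G-X$ with fewer than $g_0$ edges.

If they are the endpoints of one edge of $X$, then this edge and $Q$ form a second defect close to the first, which is impossible. Otherwise they lie on two different walks starting at a cycle $Z$. The union of $Z$, these walks and $Q$ has at most $4g_0<g$ edges, so $Z$ is its only cycle. In this union, every path between the two vertices has at least $2g_0$ edges. This contradiction proves (S2). ∎

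## 4 Construction of proper flexible labelings

In this section we construct a motion from an NBP-coloring and combine it with the results of Section 3. We identify $\mathbb R^2$ with $\mathbb C$.

**Theorem 4.1.** *If a graph has an NBP-coloring with at least one link and at least one inner edge, then it is movable.*

*Proof.* Let $c$ be the coloring. Choose algebraically independent positive real numbers $a_\alpha$, one for each color, and put

$$w(\alpha,\beta)=\frac{a_\beta-a_\alpha}{a_\alpha+a_\beta}=-w(\beta,\alpha).$$

Order the colors arbitrarily. The numbers $w(\alpha,\beta)$ with $\alpha<\beta$ are linearly independent over $\mathbb Q$. Indeed, regarded as rational functions of the $a_\gamma$, only $w(\alpha,\beta)$ has a pole along $a_\alpha+a_\beta=0$.

Since the links form a forest, there are points $p_v\in\mathbb C$ such that

$$p_v-p_u=w(c(u),c(v))\qquad\text{for every link }uv.$$

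The imaginary part of $p_v$ is constant on each tree of links, where isolated vertices count as trees. We choose different imaginary parts for different trees.

For distinct vertices $u,v$ of the same tree, $p_v-p_u$ is an integer combination of the $w(\alpha,\beta)$ with $\alpha<\beta$. The coefficient of $w(\alpha,\beta)$ is the number of steps from $\alpha$ to $\beta$ on the path from $u$ to $v$, minus the number of steps from $\beta$ to $\alpha$. Some coefficient is non-zero, because the path is not balanced. Hence the points $p_v$ are pairwise distinct.

For $t\in\mathbb R$, define

$$\rho_t(v)=p_v+\frac{2}{1+i\,a_{c(v)}\,t}.$$

Since $\rho_0(v)=p_v+2$, the map $\rho_t$ is injective for all small $t$. For an inner edge $uv$, the vector $\rho_t(u)-\rho_t(v)=p_u-p_v$ is constant.

Now let $uv$ be a link. Write $a=a_{c(u)}$, $b=a_{c(v)}$ and $w=w(c(u),c(v))$, and put $f=(1+iat)(1+ibt)$. Then $f-\bar f=2i(a+b)t$, so

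$$\frac2{1+iat}-\frac2{1+ibt}=\frac{2i(b-a)t}{f}=w\,\frac{f-\bar f}{f}.$$

Adding $p_u-p_v=-w$ gives

$$\rho_t(u)-\rho_t(v)=-w\,\frac{(1-iat)(1-ibt)}{(1+iat)(1+ibt)}. \tag{1}$$

This has absolute value $|w|$ for all real $t$. So all $\rho_t$ are compatible with the same labeling.

A direct isometry preserves the quotient of two edge vectors. By (1), the quotient of the vector of a link and the vector of an inner edge is a non-constant rational function of $t$. It takes each value only finitely often. Hence infinitely many of the injective realizations $\rho_t$ are pairwise non-congruent. ∎

**Remark.** With two colors, the links form a matching and we recover the parallelogram motion of the 3-prism. With three colors, the bodies are coupled like a four-bar linkage, as in [10, Lemma 4.4]. The proof of Theorem 3.2 relies on the fact that the number of colors is unrestricted.

We can now prove the main result.

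**Theorem 4.2.** *Every connected graph with at least four vertices and isolated defects is movable. In particular, this holds for every connected graph with at least four vertices, maximum degree at most four and girth at least $g$.*

*Proof.* Let $G$ have $n$ vertices. We may assume that $|E_G|\ge2n-3\ge n+1$. Then $G$ has two different cycles. Either one of them has length at least $g$, or they have distance at least $g$. In both cases $n\ge g$.

By Lemma 3.10, the graph has a splitting $A\cup B\cup X$. Take the coloring given by Theorem 3.2. It has an inner edge, since $G$ is not a forest.

Suppose that it has no link. Then $B$ is a matching. By (S2), the edges of $X$ have pairwise distance at least $g_0$. So the balls of radius $9$ around one endpoint of each of them are disjoint. Each ball has at least ten vertices, and hence $|X|\le n/10$. It follows that

$$|E_G|\le n+\frac n2+\frac n{10}<2n-3,$$

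a contradiction. Thus there is a link, and Theorem 4.1 applies. ∎

Theorem 4.2 covers all Laman graphs of maximum degree four and girth at least $g$. Since it tolerates isolated short cycles, it also covers almost all 4-regular graphs.

**Corollary 4.3.** *A uniformly random 4-regular graph on $n$ vertices is movable with probability tending to $1$ as $n\to\infty$.*

*Proof.* With probability tending to $1$, the graph is connected and has no subgraph on at most $3g$ vertices with more edges than vertices; see [18]. Two cycles of length less than $g$ at distance less than $g$ would give such a subgraph. So the graph has isolated defects, with $X_0=\emptyset$. ∎

By [12], almost all of these graphs are also generically globally rigid. The last statement shows that our motions persist well beyond the generic count of $2n-3$ edges.

**Corollary 4.4.** *Let $G$ be a connected 4-regular graph on $n$ vertices with girth at least $g$. Add any matching such that the vertices it covers have pairwise distance at least $g$ in $G$. Then the resulting graph is movable. There is such a matching with at least $\lfloor n/(2\cdot3^g)\rfloor$ edges.*

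*Proof.* The new graph has girth at least $g$, and the added edges have pairwise distance at least $g$. So Theorem 4.2 applies, with the matching as $X_0$.

A ball of radius $g-1$ in $G$ has at most $3^g$ vertices. Hence a maximal set of vertices at pairwise distance at least $g$ has at least $n/3^g$ elements. We pair them up arbitrarily. ∎

## Conclusion

An NBP-coloring is a combinatorial certificate for movability. It always exists in graphs of maximum degree four and large girth, and this makes almost all 4-regular graphs movable.

These results do not characterize movability. The constant $g$ given by the proof is enormous. Some assumption on short cycles is necessary, as $K_5$ shows, but we have not determined the least girth that suffices. The proof also uses that $A$ and $B$ consist of paths and cycles, so it covers neither 5-regular graphs nor Laman graphs in general. Since every Laman graph is a union of two forests, it is natural to ask whether all Laman graphs of large girth are movable.

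## References

1. N. Alon. The linear arboricity of graphs. *Israel J. Math.* 62 (1988), 311–325.
2. N. Alon and J. H. Spencer. *The Probabilistic Method.* 4th edition, Wiley, 2016.
3. K. Clinch, D. Garamvölgyi, J. Haslegrave, T. Huynh, J. Legerský and A. Nixon. Stable cuts, NAC-colourings and flexible realisations of graphs. arXiv:2412.16018.
4. K. Clinch, J. Haslegrave, T. Huynh and A. Nixon. Sharp thresholds for NAC-colourings and stable cuts in random graphs. arXiv:2510.05838.
5. A. C. Dixon. On certain deformable frameworks. *Messenger Math.* 29 (1899), 1–21.
6. P. Erdős and H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg* 12 (1963), 251–257.
7. M. Gallet, C. Koutschan, Z. Li, G. Regensburger, J. Schicho and N. Villamizar. Planar linkages following a prescribed motion. *Math. Comp.* 86 (2017), 473–506.
8. D. Garamvölgyi. Global rigidity of (quasi-)injective frameworks on the line. *Discrete Math.* 345 (2022).
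9. G. Grasegger, J. Legerský and J. Schicho. Graphs with flexible labelings. *Discrete Comput. Geom.* 62 (2019), 461–480.
10. G. Grasegger, J. Legerský and J. Schicho. Graphs with flexible labelings allowing injective realizations. arXiv:1811.06709.
11. P. E. Haxell. A note on vertex list colouring. *Combin. Probab. Comput.* 10 (2001), 345–347.
12. B. Jackson, B. Servatius and H. Servatius. The 2-dimensional rigidity of certain families of graphs. *J. Graph Theory* 54 (2007), 154–166.
13. G. Laman. On graphs and rigidity of plane skeletal structures. *J. Engrg. Math.* 4 (1970), 331–340.
14. P. Laštovička and J. Legerský. Flexible realizations existence: NP-completeness on sparse graphs and algorithms. arXiv:2412.13721. (Strengthens the hardness result of [8] to maximum degree five.)
15. J. Petersen. Die Theorie der regulären graphs. *Acta Math.* 15 (1891), 193–220.
16. H. Pollaczek-Geiringer. Über die Gliederung ebener Fachwerke. *Z. Angew. Math. Mech.* 7 (1927), 58–72.
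17. S. Tabachnikov and E. Tsukerman. On the discrete bicycle transformation. arXiv:1211.2345.
18. N. C. Wormald. Models of random regular graphs. In *Surveys in Combinatorics 1999*, Cambridge University Press, 239–298.
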